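\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A steeper tower of reducible sets]{A steeper tower of reducible sets and short proofs of lower
bounds for progression-free sets in $\mathbb{F}_p^n$ and in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elsholtz and Roth recently found three-term progression-free subsets of $(\Zm)^n$ of size
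$(cm)^{n-O(\log n)}$ with $c=0.554993$, by a computer-assisted analysis of a tower of non-mid-point reducible
sets. We give a short proof of their theorem that needs no computer, and that allows every $c<\frac59$. We
replace their tower by sets that are defined by one rule for consecutive coordinates. Reducibility follows from
a linear inequality between carries, and the volume bound from the evaluation of one function at three points.
The same sets give $r_3(N)\ge N\cdot2^{-(C+o(1))\sqrt{\log_2N}}$ with $C=2\sqrt{2\log_2(9/5)}<2.60461$, in place
of $2.60685$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A set in an abelian group is \emph{progression-free} if the equation $x+z=2y$ has no solution in three different
elements of the set. Let $r_3(G)$ and $r_3(N)$ be the maximal sizes of such sets in a finite abelian group $G$
and in $\{1,\dots,N\}$. We bound $r_3((\Zm)^n)$ from below, for fixed $m\ge2$ and large $n$, and we do the same
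for $r_3(N)$.

From above, the method of Croot, Lev and Pach~\cite{CLP} led Ellenberg and Gijswijt~\cite{EG} to the bound
$r_3(\mathbb{F}_p^n)\le(J_p\,p)^n$ for odd primes $p$, where $J_p<1$ is about $0.84$ for large $p$. For upper
bounds in the integers we refer to Kelley and Meka~\cite{KM} and to Raghavan~\cite{Raghavan}.

The known lower bounds have the form
\[
  r_3((\Zm)^n)\ge(cm)^{n-O(\log n)}\qquad\text{and}\qquad r_3(N)\ge N\cdot2^{-(C+o(1))\sqrt{\log_2N}} .
\]
The constructions of Salem and Spencer~\cite{SS} and of Behrend~\cite{Behrend} give $c=\frac12$ and $C=2\sqrt2$.
Elsholtz, Proske and Sauermann~\cite{EPS} introduced \emph{non-mid-point reducible} sets
(Definition~\ref{def:reducible}). By their lifting principle, such a set of volume $v$ in the torus $\R^d/\Z^d$
gives $c=v^{1/d}$, and they found one with $d=2$ and $v=\frac7{24}$. Hunter~\cite{Hunter} and Elsholtz, Hunter,
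Proske and Sauermann~\cite{EHPS} carried the idea over to the integers, where it gave $C\approx2.6665$. Elsholtz
and Roth~\cite{ER} then built reducible sets in all dimensions, and reached $c=0.554993$ and $C<2.60685$. Their
main theorem reads as follows.

\begin{theorem}[{Elsholtz and Roth~\cite[Theorem~1.1]{ER}}]\label{thm:ER}
There exist non-mid-point reducible sets $T_d\subseteq\R^d/\Z^d$, $d\ge2$, such that the following holds.
\begin{enumerate}
\item[(a)] The sequences $\vol T_{d+1}/\vol T_d$ and $(\vol T_d)^{1/d}$ have a common limit, which lies in
$[0.55499308,\,0.55499309]$.
\item[(b)] For every fixed $m\ge2$ we have $r_3((\Zm)^n)\ge(cm)^{n-O(\log n)}$ with $c=0.554993$.
\item[(c)] The set $T_{1000}$ is explicit and has volume greater than $0.55497^{1000}$, so that it gives the
bound in~\textup{(b)} with $c=0.55497$.
\end{enumerate}
\end{theorem}

In~\cite{ER} each set is assembled from two earlier ones, a \emph{block} and a \emph{free set}, and the lowest
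dimensions have their own definitions and parameters. The volumes are then controlled by three tools: a test
function with $36000$ linear pieces, which is verified by computer, an exact computer evaluation up to
dimension~$1000$, and the Krein--Rutman theorem. We change the sets so that none of these tools is required.

\subsection*{A steeper step}
Our construction is a variant of that in~\cite[Section~3]{ER}, and we take its basic mechanism from there. Let
$t$ and $w$ be consecutive coordinates. If $w$ is high, then $t$ must lie above a \emph{cut} that rises with $w$.
If $w$ is low, then $t$ must lie in a sliding \emph{window} of length at most $\frac14$, or in the translate of
this window by $\frac12$. The cut and the window are matched so that a progression with a positive carry in $w$
also has one in $t$. Such a carry would travel down to the first coordinate, where there is no room for it.

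In~\cite{ER} the cut and the window have slope~$1$, and $w$ is kept below $\frac34$. This restriction ensures
that the end-points of a progression with a positive carry are high, and hence subject to the cut. (Other cuts
are considered in~\cite[Remark~3.6]{ER}, with the same restriction.) Our observation is that for slope $\frac32$
\emph{both copies of the window lie above the continuation of the cut} (Figure~\ref{fig:step}). Then all points
are subject to the cut, $w$ may run through the whole circle, and blocks and free sets can be dispensed with.
The volumes also grow faster, by enough that a test function with three linear pieces beats the constant of
Theorem~\ref{thm:ER}.

\subsection*{Results}

\begin{theorem}[The steeper tower]\label{thm:main}
The sets $S_d\subseteq\R^d/\Z^d$ of Definition~\ref{def:S} are non-mid-point reducible, and
\[
  \vol S_d\;\ge\;\frac9{13}\Bigl(\frac59\Bigr)^d\qquad\text{for all }d\ge1 .
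\]
Consequently, if $0<c<\frac59$ and $m\ge2$, then $r_3((\Zm)^n)\ge(cm)^n$ for all sufficiently large $n$.
\end{theorem}

All three parts of Theorem~\ref{thm:ER} follow from this in a few lines. The sets $T_d$ that we obtain differ
from those of~\cite{ER}, whose volumes we do not recompute. In fact the $S_d$ grow faster than part~(a) allows,
and we meet its upper bound by discarding points. The ratios $\vol S_{d+1}/\vol S_d$ of the full sets converge
as well, to a limit of at least $\frac59$ (Proposition~\ref{prop:limit}); no other result depends on this.

The sets $S_d$ also improve the constant in~\cite[Theorem~1.2]{ER}.

\begin{theorem}[Integers]\label{thm:integers}
As $N\to\infty$,
\[
  r_3(N)\;\ge\;N\cdot2^{-(C+o(1))\sqrt{\log_2N}},\qquad\text{where}\quad C=2\sqrt{2\log_2(9/5)}<2.60461 .
\]
\end{theorem}

\subsection*{Organisation}
In Section~\ref{sec:lifting} we recall the lifting principle, with a proof. We define $S_d$ and show that it is
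reducible in Section~\ref{sec:paths}, and we bound its volume in Section~\ref{sec:volume}. This completes the
proofs of Theorems~\ref{thm:ER} and~\ref{thm:main}. Section~\ref{sec:integers} deals with the integers, and
Section~\ref{sec:concluding} with the choice of the constants and with open problems. No proof relies on a
result from another paper.

\section{Reducible sets and lifting}\label{sec:lifting}

For $x,y\in\R^d$ we write $x\equiv y$ if $x-y\in\Z^d$. Lebesgue measure is denoted by $\vol$, and the
\emph{halves} of $[0,1)$ are $[0,\frac12)$ and $[\frac12,1)$.

\begin{definition}[{\cite[Section~2]{EPS}}]\label{def:reducible}
Let $S$ be a subset of an abelian group. An element $y$ of $S$ is a \emph{mid-point} of $S$ if $2y=x+z$ for some
$x,z\in S$ with $x\ne z$. We call $S$ \emph{(non-mid-point) reducible} if each finite non-empty $S'\subseteq S$
has an element that is not a mid-point of $S'$.
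\end{definition}

The next result is due to Elsholtz, Proske and Sauermann~\cite[Sections~2 and~3]{EPS}. The proof by exponential
weights follows~\cite[Appendix~A]{ER}.

\begin{proposition}\label{prop:lifting}
Let $R\subseteq\R^d/\Z^d$ be measurable and reducible, let $0<c<(\vol R)^{1/d}$, and let $m\ge2$. Then
$r_3((\Zm)^n)\ge(cm)^n$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
The set $G=\{q\in(\Zm)^d:\alpha+q/m\in R\}$ has average size $m^d\vol R$ as $\alpha$ runs through the torus. Fix
$\alpha$ with $|G|>(cm)^d$. The map $q\mapsto\alpha+q/m$ is injective and preserves the equation $x+z=2y$, so $G$
is reducible. Put $G_0=G$, and let $G_{j+1}$ be the set of mid-points of $G_j$. These sets shrink until they are
empty, and we put $h(q)=2^{-j}$ for $q\in G_j\setminus G_{j+1}$.

Let $x+z=2y$ in $G$, with $h(y)=2^{-j}$. If $x\ne z$, then $x$ or $z$ lies outside $G_j$, so
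$h(x)+h(z)>2h(y)$. If $x=z$, then $2x=2y$, and $h(x)=h(y)$, because two points of $G_i$ with the same double are
either both in $G_{i+1}$ or both outside it.

Hence, for $k=\lfloor n/d\rfloor$, every level set of the function $h(q_1)+\dots+h(q_k)$ on $G^k$ is
progression-free. This function takes at most $(k+1)^{|G|}$ values, and $(\Zm)^{dk}$ embeds in $(\Zm)^n$. So
$r_3((\Zm)^n)\ge|G|^k/(k+1)^{|G|}$, which exceeds $(cm)^n$ for large $n$.
\end{proof}

\section{Paths and reducibility}\label{sec:paths}

\begin{definition}\label{def:S}
A pair $(t,w)\in[0,1)^2$ is a \emph{step} if one of the following holds:
\begin{align*}
  &w\ge\tfrac12\quad\text{and}\quad\tfrac32w-\tfrac34\le t &&\text{(a \emph{high} step)},\\
  &w<\tfrac12\quad\text{and}\quad\tfrac32w-\tfrac14\le t<\tfrac32w &&\text{(a \emph{low} step)}.
\end{align*}
A \emph{path} of length $d$ is a vector $(t_1,\dots,t_d)\in[0,1)^d$ such that $t_1\ge\frac12$ and $(t_i,t_{i+1})$
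is a step for all $i<d$. A \emph{copy} of the path is obtained by subtracting $\frac12$ from some, possibly
none, of those $t_i$ for which $(t_i,t_{i+1})$ is a low step. The set $S_d\subseteq\R^d$ consists of all copies
of all paths of length $d$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2]
\fill[blue!18] (0,0.5) -- (1,0.5) -- (1,1) -- (0.75,1) -- cycle;
\fill[green!45] (0,0) -- (0.75,0.5) -- (0.5,0.5) -- (0,0.16667) -- cycle;
\fill[green!20] (-0.5,0) -- (0.25,0.5) -- (0,0.5) -- (-0.5,0.16667) -- cycle;
\draw[gray] (0,0) rectangle (1,1);
\draw[gray] (0,0.5) -- (1,0.5);
\draw[dashed,thick] (-0.75,0) -- (0.75,1);
\draw[->] (-0.8,0) -- (1.12,0) node[right] {$t$};
\draw[->] (0,0) -- (0,1.1) node[above] {$w$};
\node[below] at (-0.5,0) {$-\frac12$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[right] at (1,0.5) {$\frac12$};
\node[right] at (1,1) {$1$};
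\node at (0.7,0.7) {\small high};
\node at (0.3,0.283) {\small low};
\end{tikzpicture}
\caption{The high steps, the low steps, and the low steps moved by $-\frac12$ in $t$. All three regions satisfy
$t\ge\frac32w-\frac34$; the dashed line is the boundary of this half-plane.}
\label{fig:step}
\end{figure}

A copy $x$ and its path can be recovered from the residue of $x$ modulo $\Z^d$, starting from the last
coordinate. Indeed, if $i=d$ or $t_{i+1}\ge\frac12$, then $x_i=t_i\in[0,1)$. Otherwise $t_i$ is known modulo
$\frac12$ and lies in a known interval of length $\frac14$; this determines $t_i$, and then $x_i$. So we may
regard $S_d$ as a subset of the torus, of the same volume, and write $\bar x$ for the path of $x\in S_d$. The
coordinates $x_i$ always mean the real numbers of Definition~\ref{def:S}.

We have $\bar x_i-x_i\in\{0,\frac12\}$, and hence $2\bar x\equiv2x$. The purpose of the slope $\frac32$ is that
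\begin{equation}\label{eq:cut}
  x_i\;\ge\;\tfrac32\bar x_{i+1}-\tfrac34\;\ge\;\tfrac32x_{i+1}-\tfrac34
  \qquad\text{for all }x\in S_d\text{ and }i<d .
\end{equation}
For a high step the first inequality is the definition, and for a low step it follows from
$x_i\ge\bar x_i-\frac12$. We deduce that no carry is positive.

\begin{lemma}\label{lem:carry}
If $x,y,z\in S_d$ and $x+z\equiv2y$, then $x_i+z_i\le2\bar y_i$ for all $i$.
\end{lemma}

\begin{proof}
The carries $k_i=x_i+z_i-2\bar y_i$ are integers. Suppose that one of them is positive, and let $i$ be the first
index with $k_i\ge1$. Since $x_i,z_i<1$, we have $\bar y_i<\frac12$. So $i>1$, and $(\bar y_{i-1},\bar y_i)$ is a
low step, which gives $\bar y_{i-1}<\frac32\bar y_i$. With~\eqref{eq:cut} for $x$ and $z$ we obtain
\[
  k_{i-1}\;>\;\tfrac32(x_i+z_i)-\tfrac32-3\bar y_i\;=\;\tfrac32(k_i-1)\;\ge\;0 ,
\]
against the choice of $i$.
\end{proof}

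\begin{lemma}\label{lem:descent}
Let $x,y,z\in S_d$ with $x+z\equiv2y$, and put $e_i=2\bar y_i-\bar x_i-\bar z_i$.
\begin{enumerate}
\item[(a)] We have $e_i\in\frac12\Z$. If $e_i=0$, then $x_i-z_i=\bar x_i-\bar z_i$.
\item[(b)] Suppose that $i=d$, or that $e_{i+1}=0$ and $\bar x_{i+1},\bar z_{i+1}$ lie in the same half of
$[0,1)$. Then $e_i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:carry}, the sum $e_i+(\bar x_i-x_i)+(\bar z_i-z_i)$ is a non-negative integer. Both brackets lie
in $\{0,\frac12\}$, so $e_i\in\frac12\Z$, and the brackets are equal if $e_i=0$. This proves~(a).

If $i=d$ or $\bar x_{i+1},\bar z_{i+1}\ge\frac12$, then both brackets vanish, so $e_i\ge0$. In the remaining case
of~(b), the numbers $\bar x_{i+1}$, $\bar z_{i+1}$ and their mean $\bar y_{i+1}$ are less than $\frac12$. So
$t_i-\frac32t_{i+1}\in[-\frac14,0)$ for each of the three paths $t=\bar x,\bar y,\bar z$. Hence
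$|e_i|=|e_i-\frac32e_{i+1}|<\frac12$, and $e_i=0$.
\end{proof}

\begin{proposition}\label{prop:reducible}
The set $S_d$ is a reducible subset of $\R^d/\Z^d$.
\end{proposition}

\begin{proof}
Given a finite non-empty subset, choose $y$ in it so that $(\bar y_d,\dots,\bar y_1)$ is lexicographically least.
Let $x$ and $z$ be points of the subset with $x+z\equiv2y$. Suppose that the three paths agree at all indices
greater than $i$, as they trivially do for $i=d$. Then $\bar x_i,\bar z_i\ge\bar y_i$ by the choice of $y$, and
$\bar x_i+\bar z_i\le2\bar y_i$ by Lemma~\ref{lem:descent}(b). So the paths also agree at $i$. By downward
induction $\bar x=\bar y=\bar z$, and Lemma~\ref{lem:descent}(a) gives $x=z$. Thus $y$ is not a mid-point of the
subset.
\end{proof}

\section{The steeper tower: volumes and growth rate}\label{sec:volume}

\subsection*{The volume formula}
For given $t$, the high steps $(t,w)$ are those with $\frac12\le w\le\frac23t+\frac12$ and $w<1$, and the low
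steps are those with $\frac23t<w\le\frac23t+\frac16$ and $w<\frac12$. For a continuous function $g$ on $[0,1]$ we
therefore put
\begin{equation}\label{eq:K}
  (Kg)(t)\;=\;\int_{1/2}^{\min(1,\,\frac23t+\frac12)}g(w)\,dw
  \;+\;2\int_{\min(\frac12,\,\frac23t)}^{\min(\frac12,\,\frac23t+\frac16)}g(w)\,dw .
\end{equation}
A path with $\ell$ low steps has $2^\ell$ copies, which are translates of it by vectors in $\{0,-\frac12\}^d$,
and different paths have no copy in common. So $\vol S_d$ is the integral of $2^\ell$ over all paths.
Integrating over $t_d,t_{d-1},\dots,t_1$ in this order gives
\begin{equation}\label{eq:volume}
  \vol S_d\;=\;\int_{1/2}^1(K^{d-1}\one)(t)\,dt ,
\end{equation}
where $\one$ is the constant function~$1$.

\subsection*{A test function}
The operator $K$ is linear and preserves inequalities. To bound its powers from below it is therefore enough to
compare $Kg$ with $g$ for one positive function $g$. This is the classical argument of Collatz and Wielandt, also
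used in~\cite[Section~4]{ER}.

\begin{lemma}\label{lem:test}
Let $g$ be linear on each of $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$, with
\[
  g(0)=2,\qquad g(\tfrac12)=13,\qquad g(\tfrac34)=g(1)=9 .
\]
Then $Kg\ge\frac59g$ on $[0,1]$.
\end{lemma}

\begin{proof}
The first term of~\eqref{eq:K} is concave on $[0,\frac34]$, because $g$ is non-increasing on $[\frac12,1]$. On
$[0,\frac12]$ the second term is the linear function $\frac13g(\frac23t+\frac1{12})$. On $[\frac12,\frac34]$ it
equals $2\int_{2t/3}^{1/2}g$, which is concave, because $g$ increases on $[0,\frac12]$. So $Kg-\frac59g$ is
concave on $[0,\frac12]$ and on $[\frac12,\frac34]$, and it is constant on $[\frac34,1]$. It remains to check
three points. Since $g(w)=2+22w$ for $w\le\frac12$, we have
\begin{align*}
  (Kg)(0)&=\tfrac13g(\tfrac1{12})=\tfrac{23}{18}>\tfrac59\cdot2,\\
  (Kg)(\tfrac12)&=\int_{1/2}^{5/6}g+\tfrac13g(\tfrac5{12})=\tfrac{11}4+\tfrac34+\tfrac{67}{18}=\tfrac59\cdot13,\\
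  (Kg)(\tfrac34)&=\int_{1/2}^1g=\tfrac{11}4+\tfrac94=\tfrac59\cdot9 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reducibility is Proposition~\ref{prop:reducible}. From $\one\ge g/13$ and Lemma~\ref{lem:test} we get
$K^{d-1}\one\ge(\frac59)^{d-1}g/13$. Since $\int_{1/2}^1g=5$, formula~\eqref{eq:volume} gives
\[
  \vol S_d\;\ge\;\tfrac5{13}\bigl(\tfrac59\bigr)^{d-1}\;=\;\tfrac9{13}\bigl(\tfrac59\bigr)^d .
\]
If $0<c<\frac59$, then $\vol S_d>c^d$ for some $d$, and Proposition~\ref{prop:lifting} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
We have $\frac59=0.555\cdot(1+\frac1{999})$, and $(1+\frac1{999})^d>2$ for $d\ge1000$. So Theorem~\ref{thm:main}
gives
\[
  \vol S_d>0.555^d\qquad\text{for }d\ge1000 .
\]
Put $T_d=S_d$ for $d\le1000$. Then $\vol T_{1000}>0.555^{1000}$, and Proposition~\ref{prop:lifting}, applied to
this one set, gives both (b) and~(c), even with $c=0.555$.

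For~(a) let $r=0.554993085$ and $d>1000$. As $s$ goes from $0$ to $1$, the volume of $\{x\in S_d:x_d<s\}$ grows
continuously from $0$ to $\vol S_d>r^d$. Let $T_d$ be such a set of volume exactly $r^d$. It is reducible, being
a subset of $S_d$, and both sequences in~(a) are equal to $r$ for $d>1000$.
\end{proof}

\subsection*{The growth rate of the full sets}
As a supplement we show that convergence does not depend on discarding points. The proof is a standard renewal
argument, see~\cite[Chapter~XIII]{Feller}.

\begin{proposition}\label{prop:limit}
There are $A>0$ and $\rho\ge\frac59$ with $\vol S_d\sim A\rho^d$. In particular $\vol S_{d+1}/\vol S_d$ and
$(\vol S_d)^{1/d}$ both tend to $\rho$.
\end{proposition}

\begin{proof}
Call a term of a path \emph{large} if it is at least $\frac34$. If $t$ is large, then $(t,w)$ is a step exactly
when $w\in[\frac12,1)$, and this step is high. So after each large term the path starts afresh. Let $p_d$ be the
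integral of $2^\ell$ over the paths of length $d$ whose only large term is the last, and $q_d$ the integral over
those without a large term. With $P(u)=\sum_{d\ge1}p_du^d$ and $Q(u)=1+\sum_{d\ge1}q_du^d$, cutting the paths
after their large terms gives
\begin{equation}\label{eq:renewal}
  1+\sum_{d\ge1}(\vol S_d)\,u^d\;=\;\frac{Q(u)}{1-P(u)} .
\end{equation}
Let $K_0$ be defined by~\eqref{eq:K} with the integrals restricted to $w<\frac34$. Then
$q_d=\int_{1/2}^{3/4}K_0^{d-1}\one$, and $p_1=\frac14$ and $p_{d+1}\le\frac14q_d$. We have
$K_0\one\le\frac14+\frac13=\frac7{12}$ everywhere, and $(K_0\one)(t)=\frac54-\frac43t$ on $[\frac12,\frac34]$,
with integral $\frac5{48}$. Hence
\[
  K_0^2\one\;\le\;\tfrac5{48}+\tfrac13\cdot\tfrac7{12}\;=\;\tfrac{43}{144}\;<\;\bigl(\tfrac59\bigr)^2 ,
\]
so $P$ and $Q$ converge in a disc of radius greater than $\frac95$. By Theorem~\ref{thm:main} the series
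in~\eqref{eq:renewal} diverges at $u=\frac95$. So $P(u_0)=1$ for some $u_0\in(0,\frac95]$. The coefficients of
$P$ are non-negative and $p_1>0$, so $u_0$ is a simple zero of $1-P$, and the only zero with $|u|\le u_0$. As
$Q(u_0)>0$, the claim follows with $\rho=1/u_0$.
\end{proof}

\section{A potential and the bound in the integers}\label{sec:integers}

Behrend's construction needs a quantitative form of reducibility, namely an inequality of the type
in~\cite[Proposition~2.2]{EHPS}; a function that satisfies it is called a \emph{potential} in~\cite{ER}. As in the
two-dimensional constructions of~\cite{Hunter,EHPS}, we open a small gap between the two zones and add up squares
with very different weights. For $S_d$ one formula serves in all dimensions.

For $0<\eta<\frac12$ let $S_{d,\eta}$ be the set of $x\in S_d$ whose path has no term in
$[\frac12-\eta,\frac12)$. These sets increase to $S_d$ as $\eta\to0$, so $\vol S_{d,\eta}\to\vol S_d$. We write
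$|\cdot|$ for the Euclidean norm.

\begin{lemma}\label{lem:potential}
Let $M=8d/\eta^2$ and $f(x)=2\sum_{i=1}^dM^i(1-\bar x_i)^2$. If $x,y,z\in S_{d,\eta}$ and $x+z\equiv2y$, then
\[
  f(x)+f(z)-2f(y)\;\ge\;|x-z|^2 .
\]
\end{lemma}

\begin{proof}
With $e_i$ as in Lemma~\ref{lem:descent}, the left-hand side is $\sum_iM^i\Delta_i$, where
\[
  \Delta_i\;=\;2(1-\bar x_i)^2+2(1-\bar z_i)^2-4(1-\bar y_i)^2\;=\;(\bar x_i-\bar z_i)^2+e_i^2+4(1-\bar y_i)\,e_i .
\]
The first expression shows that $\Delta_i\ge-4$. Call $i$ \emph{good} if $e_i=0$ and
$|\bar x_i-\bar z_i|\le\eta$. For a good index, $\Delta_i=(x_i-z_i)^2$ by Lemma~\ref{lem:descent}(a), and the gap
forces $\bar x_i$ and $\bar z_i$ into the same half of $[0,1)$. If all indices are good, we are done, since
$M\ge1$.

Otherwise let $j$ be the last index that is not good. Then $e_j\ge0$ by Lemma~\ref{lem:descent}(b), and we have
$e_j\ge\frac12$ or $|\bar x_j-\bar z_j|>\eta$. In both cases $\Delta_j\ge\eta^2$. Since $\Delta_i\ge0$ for $i>j$,
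\[
  \sum_iM^i\Delta_i\;\ge\;M^j\eta^2-4dM^{j-1}\;=\;4dM^{j-1}\;\ge\;4d .
\]
This exceeds $|x-z|^2$, because all coordinates lie in $[-\frac12,1)$.
\end{proof}

What remains is the argument of Green and Wolf~\cite{GW}, in the form of~\cite[Sections~2 and~3]{EHPS}.

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Fix $0<c<\frac59$. By Theorem~\ref{thm:main} we can fix $d$ and $\eta$ with $\vol S_{d,\eta}\ge c^d$; implied
constants may depend on these choices. Let $n=kd$ and $\delta=\frac14N^{-1/n}$. On $(S_{d,\eta})^k$ the sum of the
values of $f$ at the $k$ components is non-negative and $O(n)$. So there is a subset $U$ of volume
$\gg c^n\delta^2/n$ on which this sum varies by at most $\frac12\delta^2$. By Lemma~\ref{lem:potential}, any
$x,y,z\in U$ with $x+z\equiv2y$ satisfy $|x-z|\le\delta$.

If $\theta$ is uniformly distributed in $\R^n/\Z^n$, then so is each of $\theta,2\theta,\dots,N\theta$. As
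$N(2\delta)^n<1$, we can choose $\theta$ so that none of them is congruent to a point of $[-\delta,\delta]^n$.
Regard $U$ as a subset of the torus. For every $\alpha$ the set $\{1\le j\le N:\alpha+j\theta\in U\}$ is then
progression-free, since a progression $j_1<j_2<j_3$ in it would make $(j_3-j_1)\theta$ congruent to a vector of
norm at most $\delta$. Averaging over $\alpha$ gives
\[
  r_3(N)\;\ge\;N\vol U\;\gg\;N\cdot c^nN^{-2/n}/n .
\]
Put $L=\log_2(1/c)$, and choose $k$ so that $n=\sqrt{2(\log_2N)/L}+O(1)$. Then the right-hand side is
$N\cdot2^{-(2\sqrt{2L}+o(1))\sqrt{\log_2N}}$. Since $c$ can be arbitrarily close to $\frac59$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection*{Where the constants come from}
For a general slope $\lambda$, the window $\lambda w-\frac14\le t<\lambda w$ is matched by the cut
$t\ge\lambda(w-\frac12)$. The window, moved by $-\frac12$, satisfies the cut exactly when $\lambda\ge\frac32$, and
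we took the smallest such slope.

The source of the gain is visible in $K\one$. A product with an interval would multiply the volume by $\frac12$,
whereas $(K\one)(t)=\frac23-\frac23|t-\frac12|$ for $t\le\frac34$, which is more than $\frac12$ on
$(\frac14,\frac34)$. The test function has the same breakpoints as $K\one$. For functions of its shape the
condition $Kg\ge\frac59g$ amounts to three linear inequalities in three values, and $(2,13,9)$ is a small
solution.

\subsection*{Open problems}
\begin{enumerate}
\item \emph{The best constant.} We chose the sets and the test function for simplicity. What is the number
$\rho$ of Proposition~\ref{prop:limit}, and how much is gained by moving the cut and the window, or by bending
them?
\item \emph{Low dimensions.} Our improvement is asymptotic: $S_2$ has area only $\frac{13}{48}<\frac7{24}$, and we
add nothing to the sets in dimensions two, three and four of~\cite[Theorem~1.3]{ER}. What is the least dimension
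$d$ in which a reducible set of volume $(\frac59)^d$ exists?
\end{enumerate}

\end{document}
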